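\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\K}{\mathbb K}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Regularity of Symbolic Powers of Weighted Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inequality $\reg I^{(k)}\le \reg I^k$ fails by an arbitrarily large factor for edge ideals of weighted oriented graphs, and that $\reg I^{(k)}$ need not be eventually linear. One vertex of weight two suffices. When $I$ has no embedded primes, we prove that the inequality holds up to an additive constant.
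\end{abstract}

\maketitle

\section{Introduction}

Mandal and Pradhan \cite{MP} and Kumar and Nanduri \cite{KN} compared the regularity of the symbolic and ordinary powers of edge ideals of weighted oriented graphs. Let $D$ be an orientation of a finite simple graph on the vertices $1,\dots,n$, with a positive integer weight $w_i$ at each vertex. Its edge ideal is
\[
I(D)=(x_ix_j^{w_j}\mid (i,j)\text{ is an arc of }D)\subset R=\K[x_1,\dots,x_n],
\]
where $\K$ is any field. As in \cite{CEHH,KN}, the symbolic powers of an ideal $I$ are
\[
I^{(k)}=\bigcap_{\p\in\Ass(R/I)}(I^kR_\p\cap R).
\]

When all weights are $1$, Minh conjectured that $\reg I^{(k)}=\reg I^k$ for every $k$. Proofs have recently been given by Chen and Hu \cite{CH}, by Chau, Roy and Saha \cite{CRS}, and by Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM1}. It follows that $\reg I^{(k)}$ is eventually linear in this case. With weights, symbolic powers can have smaller regularity than ordinary powers, so the counterpart of Minh's conjecture is the inequality
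\begin{equation}\label{eq:minh}
\reg I(D)^{(k)}\le \reg I(D)^k .
\end{equation}
It was proved in \cite{MP} for odd cycles whose vertices of weight at least $2$ are sinks. Kumar and Nanduri \cite{KN} proved it for $k=2,3$ for all graphs with this sink condition. They also proved it for all $k$ and all weighted oriented complete graphs, and showed that $\reg I(D)^{(k)}$ is eventually linear for these graphs. As far as we know, it has remained open whether \eqref{eq:minh} and eventual linearity hold for every $D$.

We answer both questions in the negative, by computing both regularity functions for a family of ideals generated in degrees two and three.

\vskip 2mm\noindent
\textbf{Theorem \ref{thm:main}.}
{\em For every $m\ge2$ there is a weighted oriented graph $D_m$ on $2m+3$ vertices, with one vertex of weight $2$ and all others of weight $1$, such that for all $k\ge1$,
\[
\reg I(D_m)^k=3k,\qquad
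\reg I(D_m)^{(k)}=\max\Big\{3k,\ 2k+1+(m-2)\Big\lfloor\frac{k+2}4\Big\rfloor\Big\}.
\]}

For $m\ge7$, the inequality \eqref{eq:minh} thus fails for every $k\ge2$, and the ratio of its two sides tends to $(m+2)/12$. Monomial ideals whose symbolic regularity is not eventually linear were found by Dung, Hien, Nguyen and Trung \cite{DHNT} among cover ideals of complete graphs with pendant edges. Our construction also uses a complete graph with pendant edges, but it uses the edge ideal, and the growth comes from embedded primes.

Our second theorem shows that embedded primes are necessary for such growth. Let $d(J)$ be the largest degree of a minimal generator of $J$. Huneke \cite{Hu} asked whether $d(\p^{(k)})\le k\,d(\p)$ for homogeneous primes, and Bahiano \cite{Ba} proved the same bound for edge ideals of simple graphs. We extend Bahiano's result.

\vskip 2mm\noindent
\textbf{Theorem \ref{thm:positive}.}
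{\em If $I=I(D)$ has no embedded primes, then $d(I^{(k)})\le k\,d(I)$ for all $k\ge1$, and there is a constant $C$, depending on $I$, such that $\reg I^{(k)}\le\reg I^k+C$ for all $k\ge1$.}
\vskip 2mm

This applies, in particular, to all unmixed and all Cohen--Macaulay weighted oriented graphs, with no condition on sinks.

Section 2 lists the known results that we use. Theorem \ref{thm:positive} is proved in Section 3. In Section 4 we prove Theorem \ref{thm:main}. We then show that \eqref{eq:minh} fails even for trees, and also when symbolic powers are defined by minimal primes.

\section{Preliminaries}

All graphs have at least one edge. The weight of a vertex with no in-neighbour does not affect $I(D)$, and we take it to be $1$. Then $d(I(D))=w+1$, where $w=\max_iw_i$. The unit ideal has regularity $0$.

For a monomial ideal $J$ and a monomial prime $\p$, let $J(\p)\subset R$ be the ideal obtained by setting the variables outside $\p$ equal to $1$ in the generators of $J$. Then $J^kR_\p\cap R=J(\p)^k$, so
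\begin{equation}\label{eq:loc}
J^{(k)}=\bigcap_{\p\in\Ass(R/J)}J(\p)^k .
\end{equation}
An associated prime contained in another one may be omitted from this intersection; see \cite{CEHH}.

\begin{lemma}\label{lem:basic}
Let $S$ be a polynomial ring over $\K$ and let $J\subset S$ be a nonzero proper monomial ideal.
\begin{enumerate}[\rm i)]
\item The regularity of $J$ does not increase if we take the colon by a monomial, add a variable to $J$, or intersect $J$ with the polynomial ring on a subset of the variables.
\item If $J\subset J'$ are graded ideals that agree in degrees at least $d$, then $\reg J\le\max\{\reg J',d\}$.
\item Let $J=J_0\subset J_1\subset\cdots$ be proper monomial ideals of $S$ with $J_\gamma=J_r$ for $\gamma\ge r$. Then the ideal $L=\bigoplus_\gamma J_\gamma z^\gamma$ of $S[z]$ satisfies $\reg L\le\max_{0\le\gamma\le r}(\gamma+\reg J_\gamma)$.
\end{enumerate}
\end{lemma}

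\begin{proof}
For i), see \cite[Section 4]{CHHKTT}. For ii), the module $J'/J$ has finite length and regularity at most $d-1$. Part iii) is \cite[Lemma 3.5]{DM2}. It follows from $L:z^r=J_rS[z]$ and the exact sequences
\[
0\longrightarrow \frac{S[z]}{L:z^{\gamma+1}}(-1)\longrightarrow\frac{S[z]}{L:z^\gamma}\longrightarrow\frac S{J_\gamma}\longrightarrow0.\qedhere
\]
\end{proof}

A graph is \emph{co-chordal} if its complement is chordal.

\begin{theorem}[Seyed Fakhari--Yassemi \cite{SY}]\label{thm:cochord}
If the edges of a simple graph $G$ are covered by $c$ co-chordal subgraphs, then $\reg I(G)^k\le 2k+c-1$ for all $k\ge1$.
\end{theorem}

\begin{definition}
The \emph{degree complex} $\Delta_u(J)$ of a monomial ideal $J\subset R$ at a monomial $u$ consists of the sets $F$ of variables such that $u\notin JR[x^{-1}\mid x\in F]$.
\end{definition}

We use Takayama's formula \cite{Ta} in the following form. Homology has coefficients in $\K$.

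\begin{theorem}[{\cite[Lemma 2.12]{MNPTV}}]\label{thm:takayama}
For a proper monomial ideal $J\subset R$, the regularity of $R/J$ is the maximum of $\deg u+i$ over all monomials $u$, integers $i\ge0$ and faces $W\in\Delta_u(J)$ such that $W\cap\supp u=\emptyset$ and $\widetilde H_{i-1}(\lk_{\Delta_u(J)}W)\ne0$.
\end{theorem}

\begin{theorem}\label{thm:asymptotic}
Let $J$ be a nonzero proper monomial ideal.
\begin{enumerate}[\rm i)]
\item {\rm\cite{CHT,Ko}} The function $\reg J^k$ is eventually linear, with slope at most $d(J)$.
\item {\rm\cite{HHT,DHNT}} If $J$ has no embedded primes, then $\reg J^{(k)}$ is eventually quasi-linear, and the limits of $\reg J^{(k)}/k$ and $d(J^{(k)})/k$ exist and are equal.
\end{enumerate}
\end{theorem}

\section{Regularity without Embedded Primes}

In this section, $I=I(D)$ and $w=\max_iw_i$. We first describe $I^{(k)}$ by inequalities on exponents. We use the conventions $\fl{a/\infty}=0$ and $a\bmod\infty=a$.

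\begin{definition}
A \emph{cover} of $D$ is a vector $e$ with $e_i\in\{1,w_i,\infty\}$ such that, for every arc $(i,j)$, $e_j=\infty$ implies $e_i=1$. We put $Q_e=(x_i^{e_i}\mid e_i<\infty)$.
\end{definition}

The defining condition says that $I\subset Q_e$. The coordinatewise minimum of two covers is a cover. Moreover, $x^a\in Q_e^k$ if and only if $\sum_i\fl{a_i/e_i}\ge k$.

\begin{lemma}\label{lem:covers}
If $I$ has no embedded primes, then $I^{(k)}=\bigcap_eQ_e^k$, where $e$ runs over all covers.
\end{lemma}

\begin{proof}
Let $\p$ be a minimal prime of $I$. If $x_i\in\p$, then $i$ has a neighbour whose variable is outside $\p$, so $x_i$ or $x_i^{w_i}$ is among the generators of $I(\p)$. The generator coming from an arc $(i,j)$ is a multiple of $x_j^{w_j}$ if $x_j\in\p$, and is $x_i$ otherwise. Hence $I(\p)=Q_e$ for some cover $e$. By \eqref{eq:loc}, this gives $\bigcap_eQ_e^k\subset I^{(k)}$.

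Conversely, let $e$ be any cover. The least common multiple of monomials outside $Q_e$ is outside $Q_e$. Since $Q_e$ contains $I=\bigcap_\p I(\p)$, it therefore contains some $I(\p)$. Thus $I^{(k)}\subset I(\p)^k\subset Q_e^k$.
\end{proof}

Fix a monomial $x^a\in\bigcap_eQ_e^k$, and call a cover $e$ \emph{tight} if $\sum_i\fl{a_i/e_i}=k$. For any cover $f$, put $r(f)=\sum_i(a_i\bmod f_i)$ and $b(f)=\sum_ib_i(f)$, where
\[
b_i(f)=\begin{cases}
wa_i&\text{if $i$ has an out-neighbour $j$ with $f_j=\infty$},\\
\fl{a_i/w_i}&\text{if not, but $i$ has an in-neighbour $j$ with $f_j>1$},\\
0&\text{otherwise.}
\end{cases}
\]
Each $b_i$ is non-decreasing in $f$. The next lemma is a weighted version of the exchange argument that Hajnal \cite{Ha} used for intersections of maximum independent sets.

\begin{lemma}\label{lem:exchange}
Let $f$ be a cover, let $e$ be a tight cover, and let $f'=\min(f,e)$. Then
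\[
r(f)-r(f')\le b(f)-b(f').
\]
\end{lemma}

\begin{proof}
Let $L=\{i\mid f_i>e_i\}$ and $L'=\{i\in L\mid e_i>1\}$. For $M\in\{L,L'\}$, define $e^M$ by $e^M_i=f_i$ for $i\in M$ and, for $i\notin M$, by
\[
e^M_i=\begin{cases}
1&\text{if $i$ has an out-neighbour $j\in M$ with $f_j=\infty$},\\
\min(e_i,w_i)&\text{if not, but $i$ has an in-neighbour in $M$},\\
e_i&\text{otherwise.}
\end{cases}
\]
We check that $e^M$ is a cover. Let $(i,j)$ be an arc with $e^M_j=\infty$. If $j\in M$, then $f_j=\infty$, so $f_i=1$. Hence $i\notin M$ and $e_i^M=1$. If $j\notin M$, then $e_j=\infty$ and $j$ has no in-neighbour in $M$. Hence $i\notin M$ and $e^M_i\le e_i=1$.

Put $g_i=\fl{a_i/e_i}-\fl{a_i/f_i}$ for $i\in L$. Put $\ell_i(M)=\fl{a_i/e^M_i}-\fl{a_i/e_i}\ge0$ for $i\notin M$, and $\ell_i(M)=0$ for $i\in M$. Since $e$ is tight and $e^M$ is a cover,
\[
\sum_{i\in M}g_i\le\sum_i\ell_i(M).
\]
Only the vertices of $L$ contribute to $r(f)-r(f')$. A vertex $i\in L\setminus L'$ has $e_i=1$ and contributes $a_i\bmod f_i\le g_i$. A vertex $i\in L'$ has $e_i=w_i$ and $f_i=\infty$, and contributes $w_i\fl{a_i/w_i}\le wg_i$. Therefore
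\[
r(f)-r(f')\le\sum_{i\in L}g_i+(w-1)\sum_{i\in L'}g_i\le\sum_i\big(\ell_i(L)+(w-1)\ell_i(L')\big).
\]
It remains to prove, for every $i$, that
\begin{equation}\label{eq:local}
\ell_i(L)+(w-1)\ell_i(L')\le b_i(f)-b_i(f').
\end{equation}

The right side is non-negative, so we may assume that the left side is positive. Then $e_i>1$, so $i$ has no out-neighbour $j$ with $e_j=\infty$. If $e_i=\infty$, then also $e_j=1$ for all in-neighbours $j$ of $i$. It follows that $b_i(f')\le b_i(e)\le\fl{a_i/e_i}$.

Suppose that $i$ has an out-neighbour $j$ with $f_j=\infty$. Then $b_i(f)=wa_i$, and both $\ell_i(L)$ and $\ell_i(L')$ are at most $a_i-\fl{a_i/e_i}$. This gives \eqref{eq:local}.

Otherwise, $\ell_i(M)>0$ forces $e_i=\infty$ and forces $i$ to have an in-neighbour in $M$. All in-neighbours $j$ of $i$ then have $e_j=1$, so none lies in $L'$. Thus $\ell_i(L')=0$, $\ell_i(L)=\fl{a_i/w_i}=b_i(f)$ and $b_i(f')=0$. This gives \eqref{eq:local} again.
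\end{proof}

\begin{theorem}\label{thm:positive}
If $I=I(D)$ has no embedded primes, then $d(I^{(k)})\le k\,d(I)$ for all $k\ge1$, and there is a constant $C$, depending on $I$, such that $\reg I^{(k)}\le\reg I^k+C$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $x^a$ be a minimal generator of $I^{(k)}$. If $a_i>0$, then $x^a/x_i\notin I^{(k)}$. By Lemma \ref{lem:covers}, there is a tight cover whose $i$th entry is finite and divides $a_i$. Hence the minimum $f$ of all tight covers has $r(f)=0$.

Start with one tight cover $e$ and take the minimum with the other tight covers, one at a time. Adding the inequalities given by Lemma \ref{lem:exchange}, we obtain $r(e)\le b(e)-b(f)\le b(e)$. Since $b_i(e)=0$ when $e_i=\infty$,
\[
\deg x^a=r(e)+\sum_{e_i<\infty}e_i\fl{a_i/e_i}\le\sum_{e_i<\infty}\big(b_i(e)+e_i\fl{a_i/e_i}\big).
\]
If $e_i=1$, then $b_i(e)\le wa_i$. If $e_i=w_i>1$, then $b_i(e)\le\fl{a_i/w_i}$. In both cases the $i$th summand is at most $(w+1)\fl{a_i/e_i}$. As $e$ is tight, $\deg x^a\le(w+1)k=k\,d(I)$.

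Theorem \ref{thm:asymptotic} ii) now gives $\reg I^{(k)}\le(w+1)k+C$ for some constant $C$. Choose an arc $(i,j)$ with $w_j=w$. The only generator of $I$ in $\K[x_i,x_j]$ is $x_ix_j^w$, so its $k$th power is a minimal generator of $I^k$. Hence $\reg I^k\ge(w+1)k$.
\end{proof}

\section{Regularity of Weighted Cones}

Fix $m\ge2$. Let $H$ be the complete graph on $x_0,\dots,x_m$ together with the pendant edges $x_jy_j$ for $0\le j\le m$. Orient the edges of $H$ arbitrarily and give its vertices weight $1$. To obtain $D_m$, add a vertex $z$ of weight $2$, the arc $(z,y_0)$, and the arcs $(v,z)$ for all vertices $v\ne y_0$ of $H$.

Let $S=\K[x_0,\dots,x_m,y_0,\dots,y_m]$, with graded maximal ideal $\m$, and let $E=I(H)\subset S$. In $R=S[z]$ we have
\[
I=I(D_m)=ER+(zy_0)+z^2\m R .
\]
The graph $H$ is co-chordal, since its vertices split into a clique and an independent set. Thus $\reg E=2$.

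We begin with the ordinary powers. For $k\ge1$ and $0\le t\le2k$, define
\[
J(k,t)=\sum_{\substack{p,i\ge0,\ p+i\le k\\ 2p+i\ge t}}E^py_0^i\ \subset S .
\]
The terms with $p>\lceil t/2\rceil$ can be omitted, as they lie in the term $E^{\lceil t/2\rceil}$.

\begin{lemma}\label{lem:J}
We have $\reg J(k,t)\le k+t$.
\end{lemma}

\begin{proof}
Put $\gamma=2k-t$. Let $G$ be the union of $H$ and the complete graph on $y_0,z_1,\dots,z_\gamma$, where the $z_s$ are new vertices. For a monomial $u\in S$, we have $uz_1\cdots z_\gamma\in I(G)^k$ if and only if $u\in E^py_0^i$ for some $p,i,j\ge0$ with $p+i+j=k$ and $i+2j\le\gamma$. Here $i$ counts the edges $y_0z_s$, and $j$ counts the edges among the new vertices. Thus
\[
J(k,t)=(I(G)^k:z_1\cdots z_\gamma)\cap S.
\]
By Lemma \ref{lem:basic} i) and Theorem \ref{thm:cochord},
\begin{equation}\label{eq:J}
\reg J(k,t)\le2k+1 .
\end{equation}
This proves the lemma for $t>k$. The cases $t=0,1$ are clear, because $J(k,0)=S$ and $J(k,1)=E+(y_0)$.

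Let $2\le t\le k$. Then $J(k,t)=(y_0^t)+N$, where
\[
N=\sum_{p=1}^{\lceil t/2\rceil}E^py_0^{\max\{t-2p,0\}}=J(t-1,t).
\]
By \eqref{eq:J}, $\reg N\le2t-1$. Since $y_0^{t-2}E\subset N\subset E$, we have $N:y_0^t=E:y_0$, which has regularity at most $2$. The exact sequence
\[
0\longrightarrow(E:y_0)(-t)\longrightarrow N\oplus(y_0^t)\longrightarrow J(k,t)\longrightarrow0
\]
gives $\reg J(k,t)\le\max\{2t-1,t+1\}\le k+t$.
\end{proof}

\begin{proposition}\label{prop:ordinary}
For all $k\ge1$, $\reg I^k=3k$.
\end{proposition}

\begin{proof}
The monomial $(x_1z^2)^k$ is a minimal generator of $I^k$, so $\reg I^k\ge3k$.

Write $I^k=\bigoplus_\gamma J_\gamma z^\gamma$ with $J_\gamma\subset S$. Then $J_\gamma=\m^k$ for $\gamma\ge2k$. For $\gamma\le2k$ and $t=2k-\gamma$,
\[
J_\gamma=\sum_{\substack{p+i\le k\\2p+i\ge t}}E^py_0^i\m^{k-p-i}
=\sum_{\substack{p+i\le k\\2p+i\ge t}}\big(E^py_0^i\cap\m^{k+p}\big).
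\]
Hence $J_\gamma\subset J(k,t)$, and the two ideals agree in degrees at least $k+\lceil t/2\rceil$. Lemmas \ref{lem:basic} ii) and \ref{lem:J} give $\reg J_\gamma\le k+t=3k-\gamma$. Now apply Lemma \ref{lem:basic} iii).
\end{proof}

We turn to the symbolic powers. Let $X_j=(x_i\mid i\ne j)\subset R$.

\begin{lemma}\label{lem:decomposition}
For all $k\ge1$,
\[
I^{(k)}=\m^kR\cap(x_0,\dots,x_m,z)^k\cap\big(X_0+(y_0,z^2)\big)^k\cap\bigcap_{j=1}^m\big(X_j+(y_j,z^2,zy_0)\big)^k .
\]
\end{lemma}

\begin{proof}
Filtering $R/I$ by the powers of $z$ shows that every associated prime of $I$ is associated to one of the squarefree ideals
\[
I+(z)=ER+(z),\qquad (I:z)+(z)=ER+(y_0,z),\qquad I:z^2=\m R .
\]
So it is one of $\m R$, $\p=(x_0,\dots,x_m,z)$, $X_j+(y_j,z)$ and $\q_j=X_j+(y_j,y_0,z)$, where $0\le j\le m$. The primes
\[
\m R=I:z^2,\qquad \p=I:y_0\cdots y_m,\qquad \q_j=I:zx_j
\]
are associated to $I$, and $X_j+(y_j,z)\subset\q_j$. The ideals whose powers appear in the statement are $I(\m R)$, $I(\p)$, $I(\q_0)$ and $I(\q_j)$ for $j\ge1$. The result follows from \eqref{eq:loc}.
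\end{proof}

Let $u=z^\gamma\prod_jx_j^{\alpha_j}y_j^{\beta_j}$, and put $A=\sum_j\alpha_j$ and $B=\sum_j\beta_j$. We attach a number $c(F)$ to each of the following sets of variables, where $1\le j\le m$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
F&c(F)\\\hline
\{z\}&A+B\\
Y=\{y_0,\dots,y_m\}&A+\gamma\\
F_0=\{x_0\}\cup(Y\setminus\{y_0\})&A-\alpha_0+\beta_0+\fl{\gamma/2}\\
F_j=\{x_j\}\cup(Y\setminus\{y_j\})&A-\alpha_j+\beta_j+\gamma\\
F_j'=F_j\setminus\{y_0\}&A-\alpha_j+\beta_j+\fl{(\gamma+\beta_0)/2}
\end{array}
\]
Call a set in this table \emph{active} if $c(F)\le k-1$.

\begin{lemma}\label{lem:complex}
The complex $\Delta_u(I^{(k)})$ is generated by the active sets. If $F$ is active, then the exponents in $u$ of the variables outside $F$ add up to at most $2k-1$.
\end{lemma}

\begin{proof}
Since $(z^2,zy_0)^s=z^s(z,y_0)^s$, the largest $s$ with $z^\gamma y_0^{\beta_0}\in(z^2,zy_0)^s$ is $\min\{\gamma,\fl{(\gamma+\beta_0)/2}\}$. By Lemma \ref{lem:decomposition}, $u\notin I^{(k)}$ if and only if some set is active. The number $c(F)$ depends only on the exponents of the variables outside $F$, and their sum is at most $2c(F)+1$. Both assertions follow.
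\end{proof}

\begin{proposition}\label{prop:upper}
Let $g=\fl{(k+2)/4}$. Then
\[
\reg R/I^{(k)}\le\max\{3k-1,\ 2k+(m-2)g\}.
\]
\end{proposition}

\begin{proof}
Let $u,i,W$ be as in Theorem \ref{thm:takayama}, and let $\Lambda$ be the link of $W$ in $\Delta_u(I^{(k)})$. We have to bound $\deg u+i$.

If $i=0$, then $\Lambda=\{\emptyset\}$. So $W$ is an active set, and $\deg u\le2k-1$ by Lemma \ref{lem:complex}. Assume that $i\ge1$. For $v\in\{z,x_0,\dots,x_m\}$, the sets of the table that contain $v$ are nested. If $W$ contained such a vertex, then $\Lambda$ would be a simplex, which is impossible. Hence $W\subset Y$. Put $U=\{j\mid y_j\notin W\}$, so that $\beta_j=0$ for $j\notin U$.

Suppose first that $i=1$ and that some $v\in\{z,x_0,\dots,x_m\}$ is an isolated vertex of $\Lambda$. Then $W\cup\{v\}$ is active. Since $\Lambda$ is disconnected, there is also an active set not containing $v$. If $v=z$, these two sets give $A+B\le k-1$ and $\gamma\le2k-1$. If $v=x_j$, they give $\deg u-\alpha_j\le2k-1$ and $\alpha_j\le k-1$. In both cases $\deg u+i\le3k-1$.

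We now exclude this situation. The vertices of $\Lambda$ among $z,x_0,\dots,x_m$ are pairwise non-adjacent, and each lies in a single facet. Deleting a non-isolated one preserves the homotopy type. Deleting an isolated one preserves homology in positive degrees. Therefore the restriction $\Gamma$ of $\Lambda$ to $Y\setminus W$ satisfies $\widetilde H_{i-1}(\Gamma)\ne0$. In particular, $|U|\ge2$ and $\Gamma$ is not a cone.

View $\Gamma$ as a complex on $U$. The set $Y$ is not active, since otherwise $\Gamma$ is the full simplex. Thus
\begin{equation}\label{eq:Y}
k-A-\gamma\le0 .
\end{equation}
The complex $\Gamma$ is generated by the sets $U\setminus\{j\}$ with $j\in U$ and $F_j$ active, and the sets $U\setminus\{0,j\}$ with $0,j\in U$ and $F_j'$ active.

\vskip 1mm\noindent
\emph{Case 1: $0\notin U$, or $F_0$ is active.}
The sets of the second kind are then absent or redundant. Since $\Gamma$ is not a cone, $F_j$ is active for every $j\in U$. So $\Gamma$ is the boundary of the simplex on $U$, and $i=|U|-1$. For $j\in U$, the table gives
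\[
\beta_j+1\le\alpha_j+k-A-\fl{\gamma/2},\qquad\text{and}\qquad
\beta_j+1\le\alpha_j+k-A-\gamma\quad\text{if }j\ne0 .
\]
Use the first inequality for one index, chosen to be $0$ if $0\in U$. Use the second inequality for another index. For the remaining indices use $\beta_j+1\le\alpha_j$, which follows from \eqref{eq:Y}. We get
\[
\deg u+i=A+\gamma-1+\sum_{j\in U}(\beta_j+1)\le2k-1-\fl{\gamma/2}\le 3k-1.
\]

\noindent
\emph{Case 2: $0\in U$, and $F_0$ is not active.}
Put $p=|U|-1\le m$. The set $U\setminus\{0\}$ is not a face, so $\Gamma$ is a proper subcomplex of the boundary of a $p$-simplex. Hence $1\le i\le p-1$.

Since $\Gamma$ is not a cone with apex $0$, there is an index $j$ such that $F_j'$ is active and $F_j$ is not. This forces $\fl{(\gamma+\beta_0)/2}<\gamma$. Put
\[
h=k-A-\fl{(\gamma+\beta_0)/2}.
\]
No $j\in U\setminus\{0\}$ is an apex, so $F_j$ or $F_j'$ is active for each such $j$. In either case $\beta_j+1\le\alpha_j+h$. As $\gamma+\beta_0\le2(k-A-h)+1$, it follows that
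\[
\deg u+i\le A+\gamma+\beta_0-1+\sum_{j\in U\setminus\{0\}}(\beta_j+1)\le2k+(p-2)h .
\]
Since $2\le p\le m$, it is enough to show that $h\le g$. Put $\ell=k-A$. Neither $Y$ nor $F_0$ is active, so $\gamma\ge\ell$ and $\beta_0+\fl{\gamma/2}\ge\ell$. Hence $\gamma+\beta_0\ge3\ell/2$, and
\[
h\le\ell-\frac{\gamma+\beta_0-1}2\le\frac{\ell+2}4\le\frac{k+2}4 .\qedhere
\]
\end{proof}

It remains to show that both terms of this bound are attained.

\begin{theorem}\label{thm:main}
For all $m\ge2$ and $k\ge1$,
\[
\reg I(D_m)^k=3k,\qquad
\reg I(D_m)^{(k)}=\max\Big\{3k,\ 2k+1+(m-2)\Big\lfloor\frac{k+2}4\Big\rfloor\Big\}.
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:ordinary} and \ref{prop:upper}, we only need the lower bound for $\reg I^{(k)}$. We apply Theorem \ref{thm:takayama} with $W=\emptyset$.

For $u=y_1^{k-1}z^{2k-1}$, both $\{z\}$ and $F_0$ are active. So $\Delta_u(I^{(k)})$ is disconnected, and $\reg R/I^{(k)}\ge\deg u+1=3k-1$. This completes the proof for $k=1$.

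For $k\ge2$, we have $g=\fl{(k+2)/4}\ge1$ and $k-2g+1\ge\lceil k/2\rceil$. Take
\[
u=z^ky_0^{k-2g+1}(y_1\cdots y_m)^{g-1}.
\]
Then $c(F_j')=k-1$ for $1\le j\le m$, while none of $Y,F_0,\dots,F_m$ is active. Thus $\Delta_u(I^{(k)})$ is generated by $F_1',\dots,F_m'$ and possibly the isolated vertex $z$. Deleting $x_1,\dots,x_m$ preserves the homotopy type and leaves the boundary of the simplex on $y_1,\dots,y_m$, possibly together with $z$. Hence $\widetilde H_{m-2}(\Delta_u(I^{(k)}))\ne0$, and
\[
\reg R/I^{(k)}\ge\deg u+m-1=2k+(m-2)g .\qedhere
\]
\end{proof}

\begin{corollary}
Let $m\ge7$ and $I=I(D_m)$. Then $\reg I^{(k)}>\reg I^k$ for every $k\ge2$, the function $\reg I^{(k)}$ is not eventually linear, and $\reg I^{(k)}/\reg I^k$ tends to $(m+2)/12$.
\end{corollary}

\begin{proof}
For $k\ge2$ we have $k\le4g+1\le5g\le(m-2)g$. Hence $\reg I^{(k)}=2k+1+(m-2)g>3k$. The successive differences of this function repeat the pattern $2,2,2,m$.
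\end{proof}

\begin{remark}
\begin{enumerate}[i)]
\item For $k=2$ the formula reads $\reg I(D_m)^{(2)}=\max\{6,m+3\}$. So \eqref{eq:minh} already fails for $D_4$, which has $11$ vertices. In particular, the sink hypothesis cannot be removed from the theorem of \cite{KN} on small powers.
\item We do not know whether one can always take $C=0$ in Theorem \ref{thm:positive}.
\end{enumerate}
\end{remark}

We conclude with two families of trees, each with a single vertex $z$ of weight $2$. In both, $\reg I^k\le3k+O(1)$ by Theorem \ref{thm:asymptotic} i). Let $v$ be a new variable and put $T=(x_0x_j,\ x_jy_j\mid1\le j\le m)$.

\begin{example}
Let $I=(vz^2,zy_0,x_0y_0)+T$ and $s\ge1$. We claim that
\[
u=v^{2s}z^{4s}y_0^{2s}(y_1\cdots y_m)^s\in I^{(4s)} .
\]
Let $\p\in\Ass(R/I)$, where $R$ now includes $v$. If $z\notin\p$, then $v,y_0\in I(\p)$. If $y_0\notin\p$, then $z\in I(\p)$. In both cases $u\in I(\p)^{4s}$.

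Suppose that $z,y_0\in\p$. Filtering by the powers of $z$, as in Lemma \ref{lem:decomposition}, shows that $\p=(z,y_0)+\q$ for a minimal prime $\q$ of $T$. If $x_0\notin\q$, then $z^2,y_0\in I(\p)$. If $x_0\in\q$, then by minimality some $x_j\notin\q$, so $z^2,zy_0,y_j\in I(\p)$. Since $u$ is divisible by $(z^2)^{2s}y_0^{2s}$ and by $(z^2)^s(zy_0)^{2s}y_j^s$, the claim follows.

For $1\le j\le m$, the prime $\p=(z,y_0,y_j)+(x_i\mid i\ne j)$ equals $I:vzx_j\prod_{i\ne0,j}y_i$, and $I(\p)=(z^2,zy_0,y_j)+(x_i\mid i\ne j)$. By degree, $z^{4s}y_0^{2s}\notin(z^2,zy_0)^{3s+1}$. So every divisor of $u$ in $I^{(4s)}$ is divisible by $y_j^s$. Hence $\reg I^{(4s)}\ge d(I^{(4s)})\ge ms$, which exceeds $\reg I^{4s}$ for $m\ge13$ and large $s$.
\end{example}

\begin{example}
Let $I^{\langle k\rangle}$ be defined by \eqref{eq:loc} with minimal primes in place of associated primes. Take $I=(vz^2,zx_0)+T$ and $u=v^{2s}z^{2s}(y_1\cdots y_m)^s$.

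Let $\p$ be a minimal prime of $I$. If $z\notin\p$, then $v\in I(\p)$. If $x_0\notin\p$, then $z\in I(\p)$. Otherwise, minimality shows that $v\notin\p$ and that some $x_j\notin\p$, so $z^2,y_j\in I(\p)$. Thus $u\in I^{\langle2s\rangle}$.

For $1\le j\le m$, the ideal $(z^2,y_j)+(x_i\mid i\ne j)$ is one of the ideals $I(\p)$. So every divisor of $u$ in $I^{\langle2s\rangle}$ is divisible by $y_j^s$. Hence $\reg I^{\langle2s\rangle}\ge ms$, which exceeds $\reg I^{2s}$ for $m\ge7$ and large $s$. The inequality \eqref{eq:minh} therefore fails by an arbitrarily large factor under this definition as well.
\end{example}

\end{document}
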